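\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frs{{\mathfrak s}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ad}{ad}

\title[Lie algebras with complex structures of splitting type]
{A short classification of the six-dimensional Lie algebras with complex
structures of splitting type}
\author{Claude}
\date{Autonomous unpublished manuscript}

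\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella, Otal, Ugarte and Villacampa
that lists the six-dimensional unimodular non-nilpotent solvable Lie algebras
with a complex structure of splitting type. With one exception, such an algebra
is encoded by three vectors in a real plane, and the list records their possible
linear relations. The same description determines all the isomorphisms between
members of the list.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent A left-invariant complex structure on a Lie group is determined by an
endomorphism $J$ of its Lie algebra $\frg$ such that $J^2=-\mathrm{Id}$ and
\begin{equation}\label{nij}
[JX,JY]-[X,Y]=J[JX,Y]+J[X,JY],\qquad X,Y\in\frg .
\end{equation}
It descends to the quotient by any lattice, so classifications of solvable Lie
algebras carrying such a $J$ are a natural starting point for the study of
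complex solvmanifolds. The four-dimensional case is treated by Ovando
\cite{Ovando}. In dimension six, Salamon \cite{Salamon} deals with nilpotent
algebras, Andrada, Barberis and Dotti \cite{ABD} with abelian complex
structures, Fino, Otal and Ugarte \cite{FOU} with unimodular solvable algebras
having a non-zero closed $(3,0)$-form, and Fino and Paradiso \cite{FP} with
strongly unimodular almost nilpotent algebras.

The structures of \emph{splitting type}, introduced by Kasuya \cite{Kasuya},
live on semi-direct products of $\C^n$ with a nilpotent group. For the resulting
solvmanifolds, which include the Nakamura manifold \cite{Nakamura},
finite-dimensional complexes compute both the Dolbeault and the Bott-Chern
cohomology \cite{Kasuya,AK}. Angella, Otal, Ugarte and Villacampa prove in
\cite[Theorem~1.7]{AOUV} that the non-nilpotent Lie algebras of splitting type
in dimension six form twelve families $\frs_1,\dots,\frs_{12}$. They normalize
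the complex structure equations down to parameters
$(A,B,\varepsilon)\in\C^2\times\{0,1\}$ and then divide the parameter space into
$29$ cases, displayed in five tables, each with its own real basis. The ranges
of the real parameters and the converse implication are handled by further
computations. We know of no other proof.

Our purpose is to prove the same theorem without those computations. Apart from
$\frs_1$, the algebras in question are semi-direct products $\R^2\ltimes\C^2$
with weights
$$
\rho+i\theta_1,\qquad -\rho+i\theta_2,\qquad\text{where }
\rho,\theta_1,\theta_2\in(\R^2)^* .
$$
Every such triple of real forms is compatible with every complex structure on
the plane $\R^2$. We may therefore forget that complex structure and use the
whole group $\mathrm{GL}(2,\R)$. What remains is to sort triples of vectors in a
plane according to whether $\theta_1,\theta_2$ span a space of dimension $0$,
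$1$ or $2$. This gives both implications of the theorem, together with the
ranges of the parameters.

Describing a solvable Lie algebra by its weights is a classical idea. Normal
forms of commuting matrices underlie the work of Turkowski \cite{Turkowski} and
of Ndogmo and Winternitz \cite{NW}. Freibert and Swann \cite{FS} use diagonal
actions given by complex-valued $1$-forms in SKT geometry, and Hu and Yang
\cite{HY} study weights up to linear equivalence as invariants of complex
solvable Lie algebras. The diagonal form of the action is also the starting
point of \cite{Kasuya,AOUV}, and the symmetries in Lemma~\ref{lem:moves} occur,
family by family, in the appendix of \cite{AOUV}. The simplification here comes
from applying them to the real weights before any case is distinguished. No
classification of Lie algebras, and no result of \cite{AOUV}, is used in the
proofs.

Section~\ref{sec:main} has two parts. In the first we obtain the structure
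equations directly from Kasuya's definition, and in the second we prove the
classification (Theorem~\ref{thm:main}). Appendix~\ref{app}, which is not needed
for that proof, shows that the only repetitions in the list occur inside the
family $\frs_{10}^{\alpha,\beta}$, and removes them.

\section{Splitting-type complex structures and their real Lie algebras}
\label{sec:main}

\noindent We begin with the geometric notion.

\begin{definition}[{\cite[Assumption 1.1]{Kasuya}}]\label{def:kasuya}
Let $N$ be a connected, simply-connected nilpotent Lie group with a
left-invariant complex structure, and let $\C^n$ act on $N$ by holomorphic
automorphisms, the induced action on the Lie algebra $\frn$ being semi-simple.
Give $G=\C^n\ltimes N$ the left-invariant complex structure that is the direct
sum of the given ones on $\frg=\C^n\oplus\frn$. The quotient of $G$ by a lattice
$\Gamma_{\C^n}\ltimes\Gamma_N$ is a solvmanifold of \emph{splitting type} if
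invariant forms compute the Dolbeault cohomology of $N/\Gamma_N$.
\end{definition}

The cohomological condition will play no role. The lattice matters only because
a Lie group with a lattice is unimodular \cite[Lemma 6.2]{Milnor}, so that
$\operatorname{tr}\ad_X=0$ for all $X\in\frg$. We write
$\omega^{j\bar k}=\omega^j\wedge\overline{\omega^k}$, $e^{jk}=e^j\wedge e^k$,
and so on.

\subsection{Structure equations in dimension 6}

The classification in \cite{AOUV} is formulated in terms of two systems of
equations for a basis $\{\omega^1,\omega^2,\omega^3\}$ of $(1,0)$-forms, where
$A,B\in\C$ and $\varepsilon\in\{0,1\}$:
\begin{gather}
d\omega^1=A\,\omega^{13}+B\,\omega^{1\bar3},\quad
d\omega^2=-(A+\bar B+\varepsilon)\,\omega^{23}+\varepsilon\,\omega^{2\bar3},\quad
d\omega^3=0; \label{eq:C2}\\
d\omega^1=\varepsilon\,(\omega^{13}-\omega^{1\bar3}),\quad
d\omega^2=\omega^{1\bar1},\quad d\omega^3=0. \label{eq:KT}
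\end{gather}
Let $V$ be the real plane spanned by $\Real\omega^3$ and $\Imag\omega^3$. We
shall replace \eqref{eq:C2} by
\begin{equation}\label{eq:weights}
d\omega^1=\omega^1\wedge(\rho+i\theta_1),\quad
d\omega^2=\omega^2\wedge(-\rho+i\theta_2),\quad dV=0,
\end{equation}
where $\rho,\theta_1,\theta_2\in V$ are arbitrary.

\begin{lemma}\label{lem:weights}
A basis satisfying \eqref{eq:C2} satisfies \eqref{eq:weights} for some
$\rho,\theta_1,\theta_2\in V$. Conversely, a basis satisfying \eqref{eq:weights}
satisfies \eqref{eq:C2} once $\omega^3$ is suitably rescaled.
\end{lemma}

\begin{proof}
Both systems have the form $d\omega^3=0$, $d\omega^j=\omega^j\wedge\lambda_j$
$(j=1,2)$, with $\lambda_1=A\omega^3+B\omega^{\bar3}$ and
$\lambda_2=C\omega^3+D\omega^{\bar3}$. System \eqref{eq:weights} requires only
$\Real(\lambda_1+\lambda_2)=0$, that is, $C=-(A+\bar B+\bar D)$. System
\eqref{eq:C2} requires in addition $D\in\{0,1\}$, and if $D\neq0$ this is
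achieved by replacing $\omega^3$ with $\bar D\omega^3$.
\end{proof}

The rest of this subsection serves only to connect these equations with
Definition~\ref{def:kasuya}. The next lemma is well known, and we prove it for
completeness.

\begin{lemma}\label{lem:KT}
A four-dimensional non-abelian nilpotent Lie algebra $\frn$ with a complex
structure $J$ has a basis $\{\tau,\sigma\}$ of $(1,0)$-forms such that $d\tau=0$
and $d\sigma=\tau\wedge\bar\tau$.
\end{lemma}

\begin{proof}
Take a central $Z\ne0$ and put $L=\langle Z,JZ\rangle$. By \eqref{nij}, the
nilpotent map $\ad_{JZ}$ is complex linear. It kills $L$ and induces zero on the
complex line $\frn/L$, so its image is $0$ or $L$. In the second case
$[JZ,Y]=JZ$ for some $Y$, which is impossible because $\ad_Y$ is nilpotent. Thus
$L$ is central, and $\frn/L$ is abelian, being nilpotent of dimension two. Hence
a non-zero $(1,0)$-form $\tau$ vanishing on $L$ is closed, and every exact
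$2$-form is a multiple of $\tau\wedge\bar\tau$. Complete $\tau$ to a basis
$\{\tau,\sigma\}$. As $\frn$ is not abelian, $d\sigma\neq0$, and we rescale
$\sigma$.
\end{proof}

We can now recover \cite[Theorem 1.4]{AOUV}.

\begin{proposition}\label{prop:equations}
Let $\frg=\C^n\ltimes\frn$ be the Lie algebra of a six-dimensional solvmanifold
of splitting type, with $n\in\{1,2\}$ (which is automatic if $\frg$ is not
nilpotent). Then some basis of $(1,0)$-forms satisfies \eqref{eq:C2} or
\eqref{eq:KT}.
\end{proposition}

\begin{proof}
The action of $\C^n$ on $\frn$ is complex linear and semi-simple, so there is a
basis $\{\omega^j\}_{j\le 3-n}$ of $(1,0)$-forms on $\frn$ consisting of common
eigenvectors. Extend them by zero on $\C^n$. For any such basis,
$$
d\omega^j=\omega^j\wedge\lambda_j+d_{\frn}\omega^j,\qquad
\textstyle\sum_j\Real\lambda_j=0,
$$
where the weights $\lambda_j\colon\C^n\to\C$ are $\R$-linear, $d_\frn$ is the
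differential of $\frn$, and the second equation expresses unimodularity. All
$1$-forms vanishing on $\frn$ are closed.

Suppose that $\frn$ is abelian. If $n=1$, we have \eqref{eq:weights} for any
non-zero $(1,0)$-form $\omega^3$ on $\C$. If $n=2$, then $\lambda_1=i\theta_1$
with $\theta_1$ real. We choose a basis $\{\omega^2,\omega^3\}$ of $(1,0)$-forms
on $\C^2$ such that $\theta_1$ is a multiple of $\Real\omega^3$, and get
\eqref{eq:weights} with $\rho=\theta_2=0$. In both cases
Lemma~\ref{lem:weights} gives \eqref{eq:C2}.

Otherwise $n=1$, and we take $\tau,\sigma$ as in Lemma~\ref{lem:KT}. The line
$\C\tau$ is invariant under the action, since it is the space of $d_\frn$-closed
$(1,0)$-forms. By semi-simplicity it has an invariant complement
$\C(\sigma+c\tau)$. With $\omega^1=\tau$ and $\omega^2=\sigma+c\tau$ we have
$d_\frn\omega^1=0$ and $d_\frn\omega^2=\omega^{1\bar1}$, so
$$
0=d(d\omega^2)=\omega^{1\bar1}\wedge(\lambda_2-\lambda_1-\bar\lambda_1).
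$$
Thus $\lambda_2=2\Real\lambda_1$, and unimodularity gives
$\Real\lambda_1=\lambda_2=0$. Being purely imaginary, $\lambda_1$ equals
$\varepsilon(\omega^3-\omega^{\bar3})$ for some non-zero $(1,0)$-form $\omega^3$
on $\C$ and some $\varepsilon\in\{0,1\}$. This is \eqref{eq:KT}.
\end{proof}

\subsection{Classification of the underlying Lie algebras}

We adopt the terminology of \cite[Definition 1.6]{AOUV}, which does not involve
lattices.

\begin{definition}\label{def:algebra}
A six-dimensional real Lie algebra \emph{admits a complex structure of splitting
type} if it has a complex structure with a basis of $(1,0)$-forms satisfying
\eqref{eq:C2} or \eqref{eq:KT}.
\end{definition}

Below, a Lie algebra is specified by the sequence $(de^1,\dots,de^6)$, where
$\{e^1,\dots,e^6\}$ is a basis of its dual.

\begin{theorem}[{\cite[Theorem 1.7]{AOUV}}]\label{thm:main}
Up to isomorphism, the six-dimensional unimodular non-nilpotent solvable Lie
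algebras that admit a complex structure of splitting type are exactly the
following:
\begin{align*}
\frs_1&=(e^{23},e^{34},-e^{24},0,0,0),\\
\frs_2&=(0,-e^{13},e^{12},0,0,0),\\
\frs_3&=(0,-e^{13},e^{12},0,-e^{46},e^{45}),\\
\frs_4&=(e^{15},-e^{25},-e^{35},e^{45},0,0),\\
\frs_5^{\alpha}&=(e^{15},e^{25},-e^{35}+\alpha e^{45},-\alpha e^{35}-e^{45},0,0),
  \quad \alpha>0,\\
\frs_6^{\alpha,\beta}&=(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},
  -\alpha e^{35}+\beta e^{45},-\beta e^{35}-\alpha e^{45},0,0),\\
  &\qquad \alpha>0,\ 0<\beta<1,\\
\frs_7^{\alpha}&=(e^{25},-e^{15},\alpha e^{45},-\alpha e^{35},0,0),
  \quad 0<\alpha\le1,\\
\frs_8^{\alpha}&=(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},
  -\alpha e^{35}+e^{45},-e^{35}-\alpha e^{45},0,0),\quad \alpha>0,\\
\frs_9&=(-e^{16},-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0),\\
\frs_{10}^{\alpha,\beta}&=(e^{15}+\beta e^{16}-e^{26},\,e^{16}+e^{25}+\beta e^{26},
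  \,-e^{35}-\beta e^{36}-\alpha e^{45},\\
  &\qquad \alpha e^{35}-e^{45}-\beta e^{46},0,0),\quad \alpha\ne0,\ \beta\in\R,\\
\frs_{11}^{\alpha}&=(e^{16}-e^{25},e^{15}+e^{26},-e^{36}-\alpha e^{45},
  \alpha e^{35}-e^{46},0,0),\quad 0<\alpha<1,\\
\frs_{12}&=(e^{16}-e^{25},e^{15}+e^{26},-e^{36}+e^{45},-e^{35}-e^{46},0,0).
\end{align*}
\end{theorem}

For a real plane $V$ and $\rho,\theta_1,\theta_2\in V$, we denote by
$\frg(\rho,\theta_1,\theta_2)$ the real Lie algebra defined by
\eqref{eq:weights}. Its dual is spanned by $V$ and by the real and imaginary
parts of $\omega^1,\omega^2$. No complex structure on $V$ enters this
definition.

\begin{lemma}\label{lem:moves}
The following operations do not change the isomorphism class of
$\frg(\rho,\theta_1,\theta_2)$:
\begin{enumerate}
\item[(i)] applying a linear isomorphism $V\to V'$ to the three forms;
\item[(ii)] changing the sign of any one of them;
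\item[(iii)] interchanging $\theta_1$ and $\theta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Replacing $\omega^j$ by its conjugate changes the sign of
$\theta_j$ alone. Doing so for $j=1,2$ and applying $-\mathrm{Id}_V$ changes the
sign of $\rho$ alone. Interchanging $\omega^1$ and $\omega^2$ produces the
triple $(-\rho,\theta_2,\theta_1)$, so (iii) follows from (ii).
\end{proof}

The algebras $\frs_2,\dots,\frs_{12}$ are already written in the form
\eqref{eq:weights}. Indeed, for $\omega^1=e^1+ie^2$, $\omega^2=e^3+ie^4$ and
$V=\langle e^5,e^6\rangle$, those equations read
$$
(e^1\wedge\rho-e^2\wedge\theta_1,\ \ e^1\wedge\theta_1+e^2\wedge\rho,\ \
-e^3\wedge\rho-e^4\wedge\theta_2,\ \ e^3\wedge\theta_2-e^4\wedge\rho,\ \ 0,\ \ 0).
$$
The triples of $\frs_5^\alpha,\dots,\frs_{12}$ are read off from this
expression, and for $\frs_2,\frs_3,\frs_4$ one only pairs the $e^j$ differently.
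The result is Table~\ref{table}.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Lie algebra & $(\rho,\theta_1,\theta_2)$ & $\omega^1,\ \omega^2$ & $V$\\
\hline
$\frs_2$ & $(0,\,e^1,\,0)$ & $e^2-ie^3,\ e^5-ie^6$ & $\langle e^1,e^4\rangle$\\
$\frs_3$ & $(0,\,e^1,\,e^4)$ & &\\
\hline
$\frs_4$ & $(e^5,\,0,\,0)$ & $e^1+ie^4,\ e^2+ie^3$ & $\langle e^5,e^6\rangle$\\
\hline
$\frs_5^\alpha$ & $(e^5,\,0,\,-\alpha e^5)$ & $e^1+ie^2,\ e^3+ie^4$
  & $\langle e^5,e^6\rangle$\\
$\frs_6^{\alpha,\beta}$ & $(\alpha e^5,\,-e^5,\,-\beta e^5)$ & &\\
$\frs_7^\alpha$ & $(0,\,-e^5,\,-\alpha e^5)$ & &\\
$\frs_8^\alpha$ & $(\alpha e^5,\,-e^5,\,-e^5)$ & &\\
$\frs_9$ & $(-e^6,\,0,\,e^5)$ & &\\
$\frs_{10}^{\alpha,\beta}$ & $(e^5+\beta e^6,\,e^6,\,\alpha e^5)$ & &\\
$\frs_{11}^\alpha$ & $(e^6,\,e^5,\,\alpha e^5)$ & &\\
$\frs_{12}$ & $(e^6,\,e^5,\,-e^5)$ & &\\
\hline
\end{tabular}
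\medskip
\caption{The triples of $\frs_2,\dots,\frs_{12}$. The last two columns apply to
every row of their block.}\label{table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra given by \eqref{eq:KT} is nilpotent if $\varepsilon=0$. If
$\varepsilon=1$ we set, as in \cite{AOUV}, $\omega^1=e^3-ie^2$,
$\omega^2=2(e^5-ie^1)$ and $\omega^3=\frac12(e^6-ie^4)$. The equations become
$$
d(e^3-ie^2)=-e^{24}-ie^{34},\qquad d(e^5-ie^1)=-ie^{23},\qquad de^4=de^6=0,
$$
which are those of $\frs_1$.

By Lemma~\ref{lem:weights}, the algebras given by \eqref{eq:C2} are exactly the
$\frg(\rho,\theta_1,\theta_2)$; for the converse direction, take $\omega^3=x+iy$
with $\{x,y\}$ any basis of $V$. Table~\ref{table} therefore shows that
$\frs_2,\dots,\frs_{12}$ admit complex structures of splitting type. Since the
zero triple gives the abelian algebra, it remains to bring every non-zero triple
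to one in the table, by the operations of Lemma~\ref{lem:moves}. By (i) and
(ii), we may ignore the signs of the three entries and the names of the basis
vectors of $V$.

\smallskip
\noindent\emph{Case $\theta_1=\theta_2=0$.} Then $\rho\neq0$ and the algebra is
$\frs_4$.

\smallskip
\noindent\emph{Case $\dim\langle\theta_1,\theta_2\rangle=1$.} By (ii) and (iii)
we may assume that $\theta_1=x\ne0$ and $\theta_2=tx$ with $0\le t\le1$. Up to
sign, $\rho$ is zero, or $rx$ with $r>0$, or a form $y$ independent of $x$.
Comparing $(\rho,x,tx)$ with Table~\ref{table} gives
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccc}
 & \ t=0\ & \ 0<t<1\ & \ t=1\ \\ \hline
\rho=0 & \frs_2 & \frs_7^{t} & \frs_7^{1}\\
\rho=rx & \frs_5^{1/r} & \frs_6^{r,t} & \frs_8^{r}\\
\rho=y & \frs_9 & \frs_{11}^{t} & \frs_{12}
\end{array}
$$
For $\frs_5^{1/r}$ and $\frs_9$ we have interchanged $\theta_1$ and $\theta_2$,
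and for the former we have taken $e^5=rx$.

\smallskip
\noindent\emph{Case $\dim\langle\theta_1,\theta_2\rangle=2$.} Write
$\rho=a\theta_1+b\theta_2$. If $\rho=0$, the algebra is $\frs_3$. Otherwise we
may assume $b\neq0$ by (iii). In the basis $e^5=b\theta_2$, $e^6=\theta_1$ the
triple is $(e^5+ae^6,\,e^6,\,b^{-1}e^5)$, so the algebra is
$\frs_{10}^{1/b,\,a}$.

\smallskip
In every case the parameters lie in the stated ranges.
\end{proof}

By Proposition~\ref{prop:equations}, the list contains in particular the Lie
algebra of every six-dimensional solvmanifold of splitting type whose group is
not nilpotent.

\begin{remark}
The algebra corresponding to given $(A,B,\varepsilon)$ in \eqref{eq:C2} is found
by applying the proof to
$$
\rho=\Real\big((A+\bar B)\omega^3\big),\quad
\theta_1=\Imag\big((A-\bar B)\omega^3\big),\quad
\theta_2=-\Imag\big((A+\bar B+2\varepsilon)\omega^3\big).
$$
This also explains the polynomials that govern the last two tables of the
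classification in \cite{AOUV}. For $\varepsilon=1$, the coefficients of
$\Real\omega^3\wedge\Imag\omega^3$ in $\rho\wedge\theta_1$,
$\theta_2\wedge\rho$ and $\theta_2\wedge\theta_1$ are respectively
$$
|A|^2-|B|^2,\qquad |A+\bar B|^2+2\Real(A+B),\qquad
2\Imag\big((A+1)(B+1)\big).
$$
The second is the quantity called $\Delta$ there, and the other two are the
numerators of those called $X$ and $Y$.
\end{remark}

\appendix
\section{Isomorphisms within the list}\label{app}

\noindent We show that the operations of Lemma~\ref{lem:moves} account for all
isomorphisms. The argument is the usual invariance of weights; compare
\cite{HY}.

\begin{proposition}\label{prop:iso}
If $\frg=\frg(\rho,\theta_1,\theta_2)$ and
$\frg'=\frg(\rho',\theta'_1,\theta'_2)$ are isomorphic, then the two triples are
related by the operations of Lemma~\ref{lem:moves}.
\end{proposition}

\begin{proof}
For $X\in\frg$, the map $\ad_X$ takes values in the abelian ideal annihilated by
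$V$, and its eigenvalues on that ideal are the values at $X$ of the four forms
$\rho\pm i\theta_1$, $-\rho\pm i\theta_2$. So the polynomial $\det(s-\ad_X)$ in
$(s,X)$ is $s^2$ times the product of the four corresponding linear factors. An
isomorphism $F\colon\frg\to\frg'$ preserves this polynomial. By unique
factorization, $F^*$ carries the four forms of $\frg'$ to those of $\frg$, with
multiplicities. As $F^*$ commutes with conjugation,
$(F^*\rho',F^*\theta_1',F^*\theta_2')$ is $(\rho,\pm\theta_1,\pm\theta_2)$ or
$(-\rho,\pm\theta_2,\pm\theta_1)$. Finally, the restriction of $F^*$ to
$\langle\rho',\theta_1',\theta_2'\rangle$ is injective with values in $V$, so it
extends to an isomorphism $V'\to V$.
\end{proof}

\begin{corollary}
We have $\frs_{10}^{\alpha,\beta}\cong\frs_{10}^{\alpha',\beta'}$ if and only if
$\{|\alpha|^{-1},|\beta|\}=\{|\alpha'|^{-1},|\beta'|\}$. No other two members of
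the list in Theorem~\ref{thm:main} are isomorphic. Hence each isomorphism class
appears exactly once if $\frs_{10}^{\alpha,\beta}$ is restricted to $\alpha>0$
and $0\le\beta\le1/\alpha$.
\end{corollary}

\begin{proof}
Only $\frs_1$ has a non-abelian derived algebra. For the others we apply
Proposition~\ref{prop:iso}, with the notation of the proof of
Theorem~\ref{thm:main}. The operations preserve
$\dim\langle\theta_1,\theta_2\rangle$, and dimension $0$ occurs only for
$\frs_4$. In dimension $1$ they preserve the row of the $3\times3$ array and the
numbers $t$ and $r$, which compare the shorter of $\theta_1,\theta_2$, and
$\rho$ respectively, with the longer one. These data distinguish the algebras in
the array. In dimension $2$ the operations act on $(a,b)$ by all sign changes
and permutations, so the unordered pair $\{|a|,|b|\}$ is a complete invariant.
We conclude because $(a,b)=(0,0)$ for $\frs_3$ and $(a,b)=(\beta,1/\alpha)$ for
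$\frs_{10}^{\alpha,\beta}$.
\end{proof}

\end{document}
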